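# Every Connected Undirected Graph with Self-Loops Can Be Made an Optimal Amplifier of Natural Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Moran process on weighted graphs with $n$ vertices, where a single mutant of fitness $r>1$ arises by uniform or temperature initialization. A family of graphs is a strong amplifier if the fixation probability of this mutant tends to 1. Pavlogiannis, Tkadlec, Chatterjee and Nowak proved that undirected graphs with self-loops and diameter at most $n^{1-\epsilon}$ can be weighted to become strong amplifiers, with extinction probability $O(n^{-\epsilon/3})$.

We remove the diameter assumption and obtain the optimal rate. Every connected undirected graph with self-loops, including the path, has explicit symmetric weights, independent of $r$, with extinction probability $O(1/n)$ under both initializations. No weighted graph does better by more than a constant factor. More generally, if $\ell$ vertices lack a self-loop, the best extinction probability under temperature initialization is $\Theta((\ell+1)/n)$. Hence an undirected family can be made a strong amplifier for both initializations if and only if $\ell=o(n)$. For directed graphs with self-loops, we prove that diameter $o(n)$ suffices, and that diameter at most $\delta n$ does not suffice for any fixed $\delta>0$.

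## 1 Introduction

*The Moran process on graphs.* The Moran process models the competition between residents of fitness 1 and mutants of fitness $r$. In the version of Lieberman, Hauert and Nowak [2], individuals occupy the vertices of a weighted graph and send offspring along its edges. The probability that one mutant takes over is its *fixation probability*. In a large well-mixed population it is about $1-1/r$ for $r>1$.

*Mutant initialization.* Under *uniform initialization*, the first mutant is equally likely to appear at any vertex. Under *temperature initialization*, it appears at a vertex in proportion to how often that vertex is replaced.

*Amplifiers of selection.* Population structure can raise the fixation probability. A *strong amplifier* drives it to 1 for every fixed $r>1$ as the population grows. Two basic questions are which structures allow this, and how quickly the extinction probability can vanish.

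*Existing results.* For unweighted graphs under uniform initialization, the best rates are known. Megastars have extinction probability $n^{-1/2}$ up to logarithmic factors [3], which is optimal up to such factors [4]. For undirected graphs the optimum is $\Theta(n^{-1/3})$ [4]; see also [5].

The closest work to ours is that of Pavlogiannis, Tkadlec, Chatterjee and Nowak [1]. They showed that strong temperature amplification needs both weights and self-loops. Their main theorem turns every undirected family with self-loops and diameter at most $n^{1-\epsilon}$ into a strong amplifier for both initializations, with extinction probability $O(n^{-\epsilon/3})$. We know of no later weakening of these hypotheses, and of no earlier family shown to have extinction probability $o(n^{-1/2})$.

*Our contributions.*

1. For undirected graphs, we determine exactly when the conclusion of the main theorem of [1] holds: all but $o(n)$ vertices must have self-loops, and the diameter is irrelevant. For every connected undirected graph we also find the optimal temperature extinction probability, up to a factor depending only on $r$.
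2. For directed graphs with self-loops, we obtain the same conclusion when the diameter is $o(n)$, and we show that this diameter bound cannot be relaxed.

### 1.1 Other Related Work

Amplification under temperature initialization was studied in [6]. Particular strong amplifiers with short fixation time were constructed in [7]. Our weights separate many time scales, and we make no claim of fast fixation.

Several of our tools have earlier sources. Very light edges are used to separate time scales in [1, 8]. Svoboda, Joshi, Tkadlec and Chatterjee [9] join two graphs by one such edge, an operation that we iterate. The potential argument of Lemma 1 is a weighted version of one in [10]. Theorem 1 refines the Cauchy–Schwarz argument of [1], and Section 7 adapts the isothermal hub of [1]. The main new idea is the cancellation in Lemma 7, which makes a hub unnecessary in undirected graphs.

## 2 Organization

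Section 3 gives the model and summarizes the results. Section 4 collects general tools. Section 5 proves the negative results. Sections 6 and 7 prove the positive results for undirected and directed graphs.

## 3 Model and Summary of Results

### 3.1 Model

*The birth-death Moran process.* Let $G=(V,E)$ be a strongly connected directed graph with $n\ge2$ vertices, possibly with self-loops. It is *undirected* if $E$ is symmetric. We write $\ell$ for the number of vertices without a self-loop; "with self-loops" means $\ell=0$.

A *weighting* of $G$ is a stochastic matrix $W$ that vanishes outside $E$ and whose positive entries form a strongly connected graph. As in [1], edges may receive weight zero (see Remark 1). A symmetric weight function $w:E\to\mathbb R_{\ge0}$ defines $W[u,v]=w(u,v)/w(u)$, where $w(u)=\sum_v w(u,v)$.

In each step, a vertex $u$ is chosen with probability proportional to its fitness, and it copies its type to $v$ with probability $W[u,v]$. We write $\rho(G,r,u)$ for the fixation probability of a single mutant at $u$, with the weighting understood.

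*Initialization.* The temperature of $u$ is $\mathsf T(u)=\sum_vW[v,u]$. We set

$$\rho(G,r,\mathsf U)=\frac1n\sum_u\rho(G,r,u),\qquad \rho(G,r,\mathsf T)=\frac1n\sum_u\mathsf T(u)\,\rho(G,r,u).$$

A *convex* initialization is a mixture of these two.

*Strong amplifiers.* A weighted family $(G_n)$ is a strong amplifier for initialization $Z$ if $\rho(G_n,r,Z)\to1$ and $\rho(G_n,1/r,Z)\to0$ for every fixed $r>1$.

*Questions.* The main theorem of [1] raises four questions.

1. Is the diameter assumption needed?
2. What is the smallest possible extinction probability?
3. How many self-loops are needed?
4. Must the graph be undirected?

### 3.2 Results

*Negative results.* Every weighted graph has extinction probability at least $1/((r+1)n)$ under both initializations, and at least $\ell/((r+1)n)$ under temperature initialization (Theorem 1). For every $\delta>0$, some directed family with self-loops and diameter at most $\delta n$ is not a strong amplifier under any weighting (Theorem 2).

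*Positive results.* Every connected undirected graph has symmetric weights with extinction probability at most $(2\ell+O_r(1))/n$ under both initializations (Theorem 3). Every directed family with self-loops and diameter $o(n)$ can be made a strong amplifier (Theorem 4 and Corollary 3).

*Significance.* Theorems 1 and 3 answer Questions 1–3, and Theorems 2 and 4 answer Question 4. The table lists the best achievable extinction probability for fixed $r>1$.

| Graphs | Initialization | Extinction probability |
|---|---|---|
| Undirected, with self-loops | both | $\Theta(1/n)$ on every graph |
| Undirected, $\ell$ self-loops missing | temperature | $\Theta((\ell+1)/n)$ on every graph |
| Directed, with self-loops, diameter $o(n)$ | both | $o(1)$ on every family |
| Directed, with self-loops, diameter $\le\delta n$ | both | $\Omega(1)$ on some family |

We do not characterize strong amplification under uniform initialization alone, which is possible without self-loops [3, 4, 5].

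## 4 Preliminaries: Formal Notation

### 4.1 The Moran Process in Continuous Time

A *rate graph* $H$ is a strongly connected directed graph without self-loops, with a positive rate $R[u,v]$ on each edge. A single vertex is allowed, and non-edges have rate 0. The edge $(u,v)$ *fires* at rate $rR[u,v]$ if $u$ is a mutant, and at rate $R[u,v]$ otherwise. A firing copies the type of $u$ to $v$.

With $R[u,v]=W[u,v]$ for $u\ne v$, this process has the same fixation probabilities as the Moran process. We use three standard facts.

**(F1)** Multiplying all rates by a constant does not change fixation probabilities. Consequently, a lone resident at $u$ takes over with probability $\rho(H,1/r,u)$.

**(F2)** The probability $\rho(H,r,u)$ is nondecreasing in $r$. Indeed, with mutant set $S$, a resident $v$ changes type at rate $r\sum_{x\in S}R[x,v]$, which is nondecreasing in $r$ and $S$. A mutant $v$ changes type at rate $\sum_{x\notin S}R[x,v]$, which is nonincreasing in $S$. So the usual coupling preserves inclusion of mutant sets (cf. [11]).

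**(F3)** If the total incoming and outgoing rates agree at every vertex, then $\rho(H,r,u)=(1-r^{-1})/(1-r^{-|H|})$ for $r\neq1$. This is the circulation theorem [2].

For a function $a$ on vertices, $a(S)$ denotes $\sum_{u\in S}a(u)$.

**Lemma 1.** Let $r\ge1$, and let $a>0$ satisfy $R[u,v]a(v)=R[v,u]a(u)$ for all $u,v$. Then

$$\rho(H,1/r,u)\le a(u)/a(H)\le\rho(H,r,u).$$

If all edges have rate at least $R_0$, the expected absorption time from any configuration is at most $(a(H)/\min a)^2/R_0$.

*Proof.* Let $S$ be the mutant set. For any fitness $r>0$, the drift of $a(S)$ is $(r-1)\sum_{u\in S,v\notin S}R[u,v]a(v)$. Optional stopping gives both inequalities.

The drift of $a(S)^2$ equals $2a(S)$ times the drift of $a(S)$, plus the sum over transitions of rate times squared jump. For $r\ge 1$, this is at least $R_0(\min a)^2$ until absorption. Since $a(S)^2\le a(H)^2$, the time bound follows. ∎

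### 4.2 The Reduced Process

Partition a rate graph into *parts* that induce strongly connected subgraphs. Edges between different parts are *cross edges*.

In the *reduced process*, cross edges fire at their usual rates, but each part is resolved instantly. That is, at the start and after each cross firing, each part becomes all-mutant with the probability that it would do so in isolation, and otherwise becomes all-resident.

**Lemma 2.** Let $\tau$ be the sum, over the parts, of their largest expected absorption times in isolation. Let $\Lambda$ bound the total firing rate of the cross edges. Let $F$ be the expected number of cross firings before the reduced process is absorbed. Then the fixation probabilities of the true and reduced processes differ by at most $(1+F)\Lambda\tau$.

*Proof.* At the start and after each cross firing, begin a *phase* in which the parts evolve in isolation until all are homogeneous. Use the outcome as the resolution in the reduced process.

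The true process can be coupled to this evolution unless a cross edge fires during the phase. Given the past, this has probability at most $\Lambda\tau$. After an uninterrupted phase the two processes are in the same configuration, so their next cross firings can be chosen identically. The expected number of phases is at most $1+F$, and a union bound finishes the proof. ∎

## 5 Negative Results

### 5.1 Negative Result 1

**Theorem 1.** For every graph $G$, every weighting and every $r\ge1$,

$$1-\rho(G,r,\mathsf U)\ge\frac1{(r+1)n},\qquad 1-\rho(G,r,\mathsf T)\ge\frac{\max(1,\ell)}{(r+1)n}.$$

Moreover, $1-\rho(G,r,\mathsf U)\le(r+2)\,(1-\rho(G,r,\mathsf T))$.

*Proof.* Let $i(u)=\sum_{v\ne u}W[v,u]$ and $o(u)=\sum_{v\neq u}W[u,v]\le1$. Then $\mathsf T(u)=1-o(u)+i(u)\ge i(u)$, and $\sigma:=\sum_ui(u)=\sum_uo(u)\ge\ell$. Considering the first change of configuration gives

$$1-\rho(G,r,u)\ge\frac{i(u)}{i(u)+r\,o(u)}.$$

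Some vertex has $i(u)\ge o(u)$. It has temperature at least 1 and extinction probability at least $1/(r+1)$. This gives the bound $1/((r+1)n)$ for both initializations.

By the Cauchy–Schwarz inequality,

$$n\,(1-\rho(G,r,\mathsf T))\ge\sum_u\frac{i(u)^2}{i(u)+r\,o(u)}\ge\frac{\sigma}{r+1}\ge\frac{\ell}{r+1}.$$

Finally, $1\le\mathsf T(u)+o(u)$ gives $1-\rho(G,r,\mathsf U)\le1-\rho(G,r,\mathsf T)+\sigma/n$. Bounding $\sigma/n$ by the last display proves the remaining claim. ∎

### 5.2 Negative Result 2

We first bound the chance that a short-lived mutant travels far along one-way edges.

**Lemma 3.** Let $r\ge1$, and let $v$ have a single incoming edge $(v',v)$ in a rate graph $H$. Let $\Gamma$ be a set of edges, called *gates*, and let $Y$ be the set of vertices reachable from $v$ without using gates. Suppose that $v'\notin Y$, and that the non-gate edges with tails in $Y$ form a tree directed away from $v$. If

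$$f\ge\sum_{(x,y)\in\Gamma,\ x\in Y}r^{\mathrm{depth}(x)+1}R[x,y],$$

then $1-\rho(H,r,v)\ge\frac16\min(1,R[v',v]/f)$.

*Proof.* Call the firing of a gate with a mutant tail an *escape*. Start from $\{v\}$, and stop at extinction or just before the first escape. Until then all mutants lie in $Y$, so $v'$ is a resident. Thus $v$ is replaced at an exponential time $L$ of rate $R[v',v]$, independent of the other edge clocks, and it then stays resident.

Condition on $L$. Let $t(x)$ be the expected time that $x$ spends as a mutant before the stop. We have $t(v)\le L$.

Consider a tree edge $(x,y)$. The vertex $y$ starts as a resident and can become a mutant only through this edge. So the edge turns $y$ into a resident at most as often as it turns $y$ into a mutant. Taking expectations and dividing by $R[x,y]$ gives

$$\mathbb E[\text{time with $x$ resident, $y$ mutant}]\le r\,\mathbb E[\text{time with $x$ mutant, $y$ resident}].$$

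Adding the time during which both are mutants gives $t(y)\le r\,t(x)$.

Hence the conditional probability of an escape is $\sum_{(x,y)\in\Gamma}rR[x,y]\,t(x)\le fL$. Fixation requires an escape, so

$$1-\rho(H,r,v)\ge\tfrac12\,\mathbb P\big[L\le\tfrac1{2f}\big]=\tfrac12\big(1-e^{-R[v',v]/(2f)}\big)\ge\tfrac16\min(1,R[v',v]/f).\qquad∎$$

The *flower* $F_{k,m}$ consists of $k$ directed cycles of length $m+1$, called petals, that share one vertex $z$. Every vertex has a self-loop. The flower has $n=km+1$ vertices and diameter at most $2m<2n/k$.

**Theorem 2.** Fix $k\ge1$ and $r\ge1$. For all weightings of the flowers,

$$\limsup_{m\to\infty}\rho(F_{k,m},r,\mathsf U)\le1-\frac1{6kr^2}.$$

*Proof.* In each petal choose an edge of least rate, its *bottleneck*. Consider a petal whose bottleneck has the largest rate, $\beta$. Write this petal as $z=v_0,v_1,\dots,v_m,v_{m+1}=z$. Let $R_j=R[v_j,v_{j+1}]$, and let $(v_b,v_{b+1})$ be its bottleneck. For $0\le i\le m$ define

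$$f_i=\min\Big\{kr^{2m+2-i}\beta,\ \min_{i\le j\le m}r^{j-i+1}R_j\Big\}.$$

For $1\le i\le m$ with $i\ne b+1$, Lemma 3 applies to $v_i$ with $f=f_i$:

- For the term with index $j$, use the single gate $(v_j,v_{j+1})$.
- If $i\le b$, the first term is redundant, since it is at least the term with $j=b$.
- If $i\ge b+2$, use the $k$ bottlenecks as gates for the first term. Then $v_{i-1}$ is unreachable, and the reachable vertices form a tree of depth at most $(m+1-i)+m$.

By definition, $f_{i-1}=r\min(f_i,R_{i-1})$. So for $i\ne b+1$, the extinction probability from $v_i$ is at least $\gamma_i/6$, where

$$\gamma_i=\min(1,R_{i-1}/f_i)=\frac{f_{i-1}}{rf_i}.$$

Since $f_0\ge r\beta$ and $f_m\le kr^{m+2}\beta$, we have $\prod_{i=1}^m\gamma_i\ge r^{-2m}/(kr)$. We apply the AM–GM inequality and discard at most one term $\gamma_i\le1$:

$$1-\rho(F_{k,m},r,\mathsf U)\ge\frac{m\,r^{-2}(kr)^{-1/m}-1}{6(km+1)}\longrightarrow\frac1{6kr^2}.\qquad∎$$

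Taking $k\ge2/\delta$ and using the last claim of Theorem 1 gives the following.

**Corollary 1.** For every $\delta>0$, there is a directed family with self-loops and diameter at most $\delta n$ that no weighting makes a strong uniform or a strong temperature amplifier.

## 6 Positive Result: Undirected Graphs

In this section $G$ is any connected undirected graph. We first order its vertices in blocks, then assign the weights, and finally analyze the fixation probability.

### 6.1 Blocks and Notation

Fix a spanning tree of $G$. For each vertex without a self-loop, *mark* one tree edge incident to it. The *blocks* are the connected components of the graph on $V$ formed by the marked edges.

There are $N\ge n-\ell$ blocks. At least $n-2\ell$ of them are singletons, and each singleton has a self-loop. If $\ell=0$, the blocks are just the vertices. Contracting the blocks in the spanning tree gives a tree on $N$ nodes, which we number as follows.

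**Lemma 4.** The nodes of any tree can be numbered $1,\dots,N$ so that:

1. every $k\ge2$ has exactly one neighbor $\pi(k)<k$, its parent;
2. if $\pi(k)\ge3$, then some $j$ satisfies $\pi(j)<\pi(k)<j<k$.

*Proof.* Let level 0 consist of the one or two middle nodes of a longest path. Let level $d$ consist of the nodes at distance $d$ from level 0. No node is farther from level 0 than the ends of the path, since otherwise there would be a longer path. Hence every nonempty level $d\ge2$ contains two nodes of the path, and they have different parents.

Number the nodes level by level. Within each level $d\ge1$, order them by the numbers of their parents. This gives item 1.

Let $p=\pi(k)\ge3$. Then $p$ lies in a level $d\ge1$, and $k$ lies in level $d+1$. If $p$ is not last in its level, take $j=p+1$. Otherwise, take a node $j$ of level $d+1$ whose parent is not $p$. Then $\pi(j)<p$, and therefore $p<j<k$. ∎

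Let $B_1,\dots,B_N$ be the blocks in this order. For $k\ge2$, *link* $k$ is the tree edge joining a vertex $u_k\in B_{\pi(k)}$ to a vertex $v_k\in B_k$.

### 6.2 Algorithm for Weight Assignment

Let $d(u)$ be the number of marked edges at $u$, except that $d(u)=1$ for a singleton. Put

$$M=2n^2(2n)!,\qquad\varepsilon=M^{-6n},\qquad c_k=\frac1{(2k)!}\sum_{u\in B_k}\frac1{d(u)}.$$

The sum lies in $[1,n]$, because every block has a vertex with $d(u)=1$. The symmetric weight function $w$ is defined as follows.

1. If $B_k$ is a singleton, its self-loop has weight $c_k=1/(2k)!$.
2. Otherwise, each marked edge of $B_k$ has weight $c_k$.
3. Link $k$ has weight $\varepsilon^k$.
4. All other edges and self-loops have weight 0.

These weights do not depend on $r$. They are rationals with $O(n^3\log n)$ bits, computable in polynomial time.

Let $a(u)=1/w(u)$. The rates are $R[u,v]=w(u,v)a(u)$, so Lemma 1 applies with this $a$ to every connected induced subgraph of the rate graph. Define

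$$a_k=a(B_k),\qquad A_k=a_1+\dots+a_k,\qquad\theta_k=a_k/A_{k-1}\quad(k\ge2).$$

**Lemma 5.** We have $k^2\le\theta_k\le8k^2$ and $a(V)\le M/2$. Every vertex satisfies $a(u)\ge1/M$ and $a(u)/a(V)\ge1/M$. Marked edges have rate at least $1/M$, and singletons have temperature at least $1-\varepsilon M$.

*Proof.* The links have total weight at most $\varepsilon$, while $c_k\ge1/M\ge\varepsilon$. So every $u\in B_k$ satisfies

$$d(u)c_k\le w(u)\le d(u)c_k+\varepsilon\le2d(u)c_k.$$

It follows that $(2k)!/2\le a_k\le(2k)!$ and $A_k\le\frac32(2k)!$. Therefore

$$k^2\le\tfrac13\cdot2k(2k-1)\le\theta_k\le2\cdot2k(2k-1)\le8k^2 .$$

Also $a(u)\ge1/n^2$ and $a(V)\le\frac32(2n)!\le M/n^2$. A marked edge at $u$ has rate $c_k/w(u)\ge1/(2n)$. For a singleton, $\mathsf T(u)\ge c_k/(c_k+\varepsilon)\ge1-\varepsilon M$. ∎

### 6.3 Analysis of the Fixation Probability

We assume $1<r\le2$ in Stages 1–3.

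#### 6.3.1 Outline of the proof

Stage 1 reduces the process to a numerical recursion, adding one block at a time. Stage 2 shows that a resident in block $k$ has an exponentially small chance of defeating mutants that hold all earlier blocks. Stage 3 sums the failure probabilities.

**Crux of the proof.** Each block invades the earlier blocks much more often than they invade it, so a mutant born there usually wins. The same asymmetry helps residents, and along a long branch this help accumulates. In [1] it is overcome by a hub much larger than any branch, which is where the diameter bound enters.

Our order instead grows the tree in at least two directions at once. Residents that advance from one side must also defeat a recently added block on another side. The two asymmetries cancel, and the mutants are left with a gain of a factor $r$ per block.

#### 6.3.2 Analysis of Stage 1: the recursion

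Let $H_k$ be the rate graph induced by $B_1\cup\dots\cup B_k$. Set $P_1(1)=Q_1(1)=1$. For $k\ge2$, with $p=\pi(k)$, define

$$x_k=\frac{a_k}{r\,a_p}\,Q_{k-1}(p),\qquad y_k=\frac{r\,a_k}{a_p}\,P_{k-1}(p),$$

and, for $j<k$,

$$P_k(j)=\frac{P_{k-1}(j)}{1+x_k},\quad P_k(k)=\frac{y_k}{1+y_k},\quad Q_k(j)=\frac{Q_{k-1}(j)}{1+y_k},\quad Q_k(k)=\frac{x_k}{1+x_k}.\tag{1}$$

Informally, $P_k(j)$ and $Q_k(j)$ bound the chances that mutants and residents, respectively, spread from $B_j$ to all of $H_k$.

**Lemma 6.** For $u\in B_j$, let $\lambda(u)=a(u)/a_j$. Then

$$\rho(G,r,u)\ge\lambda(u)P_N(j)-M^{-n},\qquad\rho(G,1/r,u)\le\lambda(u)Q_N(j)+M^{-n}.$$

*Proof.* Let $e_1=0$ and $e_k=(1+2M)e_{k-1}+M^7\varepsilon$. Then $e_k\le M^{2k+5}\varepsilon\le M^{-n}$. We prove by induction on $k$ that, for $u\in B_j$ with $j\le k$,

$$\rho(H_k,r,u)\ge\lambda(u)P_k(j)-e_k,\qquad\rho(H_k,1/r,u)\le\lambda(u)Q_k(j)+e_k.\tag{2}$$

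The case $k=1$ is Lemma 1. For $k\ge2$, split $H_k$ into the parts $H_{k-1}$ and $B_k$. They are joined only by link $k$.

*Error of the reduction.* Rates inside the parts are at least $\varepsilon^{k-1}/M$, so Lemmas 1 and 5 give $\tau\le2M^3\varepsilon^{1-k}$. We may take $\Lambda=M\varepsilon^k$.

When the parts have different types, a cross firing comes from the mutant side with probability at least $1/M$. It then converts the other part with probability at least $1/M$, by Lemma 1. Hence $F\le M^2$, and the error in Lemma 2 is at most $2(1+M^2)M^4\varepsilon\le M^7\varepsilon$.

*The reduced process.* Let $X$ be the odds that a resident $B_k$ defeats a mutant $H_{k-1}$. Let $Y$ be the odds that a mutant $B_k$ defeats a resident $H_{k-1}$. Comparing the rates of successful invasions gives

$$X=\frac{a(v_k)\,\rho(H_{k-1},1/r,u_k)}{r\,a(u_k)\,\rho(B_k,r,v_k)},\qquad Y=\frac{r\,a(v_k)\,\rho(H_{k-1},r,u_k)}{a(u_k)\,\rho(B_k,1/r,v_k)}.$$

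Lemma 1 gives $\rho(B_k,1/r,v_k)\le a(v_k)/a_k\le\rho(B_k,r,v_k)$. With (2) for $k-1$ and $a_k/a(u_k)\le M$, we obtain

$$X\le x_k+Me_{k-1},\qquad Y\ge y_k-2Me_{k-1}.$$

A lone individual at $u$ takes over the reduced process with the following probability.

| | $u\in H_{k-1}$ | $u\in B_k$ |
|---|---|---|
| mutant | $\rho(H_{k-1},r,u)\cdot\frac1{1+X}$ | $\rho(B_k,r,u)\cdot\frac Y{1+Y}$ |
| resident | $\rho(H_{k-1},1/r,u)\cdot\frac1{1+Y}$ | $\rho(B_k,1/r,u)\cdot\frac X{1+X}$ |

Bound the first factors by (2) for $k-1$ or by Lemma 1. All factors lie in $[0,1]$, and $t\mapsto1/(1+t)$ is decreasing and 1-Lipschitz on $[0,\infty)$. So the reduced process satisfies (2) with error $(1+2M)e_{k-1}$. Adding the error of the reduction proves (2) for $k$. ∎

#### 6.3.3 Analysis of Stage 2: the cancellation

**Lemma 7.** For $2\le k\le N$, we have $y_k\ge rk^2$ and $x_k\le64k^2r^{-k}$.

*Proof.* We normalize by the neutral values $a_j/A_k$. Put

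$$\hat P_k(j)=\frac{A_k}{a_j}P_k(j),\quad\hat Q_k(j)=\frac{A_k}{a_j}Q_k(j),\quad g_k=\frac{1+\theta_k}{1+x_k},\quad h_k=\frac{1+\theta_k}{1+y_k},\quad z_k=\frac{x_k}{\theta_k}.$$

Since $A_k=(1+\theta_k)A_{k-1}$, the recursion becomes

$$z_k=\hat Q_{k-1}(\pi(k))/r,\qquad y_k=r\theta_k\hat P_{k-1}(\pi(k)),\tag{3}$$

$$\hat P_k(j)=g_k\hat P_{k-1}(j),\qquad\hat Q_k(j)=h_k\hat Q_{k-1}(j)\qquad(j<k),\tag{4}$$

$$\hat P_k(k)=\frac{1+\theta_k}{\theta_k}\cdot\frac{y_k}{1+y_k},\qquad\hat Q_k(k)=\frac{1+\theta_k}{\theta_k}\cdot\frac{x_k}{1+x_k}=z_kg_k.\tag{5}$$

We claim that $\hat P_k(j)\ge1\ge\hat Q_k(j)$ for all $j\le k$. This is clear for $k=1$. If it holds for $k-1$, then (3) gives $x_k\le\theta_k/r$ and $y_k\ge r\theta_k$. Hence $g_k\ge1\ge h_k$, and (4) and (5) give the claim for $k$. In particular, $y_k\ge rk^2$.

Now fix $k$ and let $p=\pi(k)$. By (3) and (4),

$$z_k=\frac1r\,\hat Q_p(p)\prod_{p<j<k}h_j,\qquad\text{where}\qquad h_j\le\frac{1+\theta_j}{y_j}\le\frac{1+j^{-2}}{r\,\hat P_{j-1}(\pi(j))}\le\frac{1+j^{-2}}r.\tag{6}$$

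If $p\le2$, we use $\hat Q_p(p)\le1$ to get

$$z_k\le r^{p-k}\prod_{p<j<k}(1+j^{-2}).\tag{7}$$

If $p\ge3$, Lemma 4 provides an index $j$ with $\pi(j)<p<j<k$. For this index, (4) gives

$$\hat P_{j-1}(\pi(j))\ge\prod_{\pi(j)<i<j}g_i\ge g_p.$$

So the bound on this $h_j$ in (6) gains a factor $1/g_p$. This cancels the factor $g_p$ in $\hat Q_p(p)=z_pg_p$, and we get

$$z_k\le z_p\,r^{p-k}\prod_{p<j<k}(1+j^{-2}).\tag{8}$$

Apply (8) along $k,\pi(k),\pi(\pi(k)),\dots$, and finish with (7). The products range over disjoint intervals. Since $\prod_{j\ge2}(1+j^{-2})\le\prod_{j\ge2}(1-j^{-2})^{-1}=2$, we obtain $z_k\le2r^{2-k}\le8r^{-k}$. Thus $x_k=\theta_kz_k\le64k^2r^{-k}$. ∎

#### 6.3.4 Analysis of Stage 3: summation

**Lemma 8.** Let $s=r-1$. Then $\sum_{j=1}^N(1-P_N(j))=O(s^{-1}\ln(2/s))$, with an absolute implied constant. Also, $Q_N(j)\le64n^2r^{-N}$ for every $j$.

*Proof.* For $j\ge2$, (1) and Lemma 7 give $1-P_N(j)\le j^{-2}+\sum_{k>j}x_k$. Let $J=\lceil16s^{-1}\ln(2/s)\rceil$, and bound the first $J$ terms of the sum by 1 each. Since $r\ge e^{s/2}$,

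$$\sum_j(1-P_N(j))\le J+1+64\sum_{k>J}k^3e^{-sk/2}\le J+1+64\,e^{-sJ/4}\sum_{k\ge1}k^3e^{-sk/4}.$$

The last sum is $O(s^{-4})$, and $e^{-sJ/4}\le s^4$. This proves the first claim.

Since $y_k\ge r$, we have $Q_N(1)\le r^{1-N}$, and $Q_N(j)\le x_jr^{j-N}\le64j^2r^{-N}$ for $j\ge2$. ∎

#### 6.3.5 Main Positive Result

**Theorem 3.** There is an absolute constant $C$ with the following property. Let $G$ be a connected undirected graph with $n$ vertices, $\ell$ of which have no self-loop. Give $G$ the symmetric weights of Section 6.2. Then for every $r>1$, with $s=\min(r-1,1)$, and for $Z\in\{\mathsf U,\mathsf T\}$,

$$1-\rho(G,r,Z)\le\frac{2\ell+Cs^{-1}\ln(2/s)}n,\qquad\rho(G,1/r,Z)\le65\,n^2(1+s)^{-(n-\ell)}.$$

*Proof.* By (F2), we may assume $r\le2$. There are at least $n-2\ell$ singletons, and each has $\lambda(u)=1$. By Lemma 5, either initialization picks each singleton with probability at least $(1-\varepsilon M)/n$. Lemma 6 gives

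$$1-\rho(G,r,Z)\le\frac{2\ell}n+\frac1n\sum_j(1-P_N(j))+M^{-n}+\varepsilon M.$$

The last two terms are at most $1/n$ each, so Lemma 8 gives the first bound. The second bound follows from Lemmas 6 and 8, because $N\ge n-\ell$ and $M^{-n}\le r^{-N}$. ∎

Together with Theorem 1, this gives the following characterization.

**Corollary 2.** Let $(G_n)$ be connected undirected graphs, where $G_n$ has $n$ vertices and $\ell_n$ of them have no self-loop.

1. The family can be weighted to be a strong uniform, temperature and convex amplifier simultaneously if and only if $\ell_n=o(n)$.
2. For fixed $r>1$, the infimum of $1-\rho(G_n,r,\mathsf T)$ over all weightings is $\Theta((\ell_n+1)/n)$.
3. If $\ell_n=O(1)$, the corresponding infimum is $\Theta(1/n)$ under both initializations.

Theorem 3 also allows $r$ to depend on $n$. If $\ell_n=o(n)$, the same weights give fixation probability tending to 1 whenever $r-1=\omega(\log n/n)$.

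## 7 Positive Result: Directed Graphs

Let $G$ be strongly connected, with self-loops and diameter at most $D$, where $1\le D\le n$. Fix $s\in(0,1]$ and put

$$r=1+s,\qquad K=\frac{16n}{sD},\qquad\delta=\frac1{nK},\qquad h=1+\Big\lceil\frac{\ln((2K)^D/\delta)}{\ln r}\Big\rceil.$$

### 7.1 Algorithm for Weight Assignment

*Ears.* Fix a vertex $z$ and a tree of shortest paths directed toward $z$. In this section $d(v)\le D$ denotes the distance from $v$ to $z$.

We grow a strongly connected set, starting from $\{z\}$. Choose an edge $(v_0,v_1)$ leaving the current set. Follow the tree along $v_1,\dots,v_m,v_{m+1}$ until it first returns to the set, at $v_{m+1}$. Add the *ear* $v_1,\dots,v_m$, and repeat. Note that $m\le D$ and $d(v_i)=d(v_{m+1})+m+1-i$.

*Hub.* The *hub* is the first of these sets with at least $h$ vertices, or $V$ if there is none. It has at most $h+D$ vertices. Cover its non-loop edges by directed cycles inside the hub, and give each edge a rate equal to the number of cycles that use it. Then (F3) applies to the hub.

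*Remaining ears.* Treat the remaining ears in order. Give $(v_i,v_{i+1})$ the rate $\eta K^i$ for $0\le i\le m$. The number $\eta>0$ is chosen separately for each ear in Lemma 9. All other edges have rate 0.

*Self-loops.* Finally, scale all rates so that each vertex has total outgoing rate at most $1/n$. Use these rates as weights, and put the remaining weight on the self-loops. Then every temperature is at least $1-1/n$.

### 7.2 Analysis of the Fixation Probability

**Lemma 9.** Suppose $h\le n$. The numbers $\eta$ can be chosen so that, for each $t$, the rate graph $H$ formed by the hub and the next $t$ ears satisfies:

1. $\rho(H,1/r,v)<\delta(2K)^{d(v)-D}$ for every $v\in H$;
2. $\rho(H,r,v)>s/2-t\delta$ for $v$ in the hub;
3. $\rho(H,r,v)>1-8/(sK)-t\delta$ for $v\in H$ outside the hub.

*Proof.* For $t=0$, (F3) gives $\rho(H,1/r,v)<r^{1-h}\le\delta(2K)^{-D}$ and $\rho(H,r,v)>1-1/r\ge s/2$.

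Suppose the claims hold for $H$, and add an ear. Let $p=\rho(H,r,v_{m+1})$ and $q=\rho(H,1/r,v_{m+1})$. Since $t\delta\le1/K\le s/16$, items 2 and 3 give $p\ge s/4$.

Consider the reduced process with parts $H,\{v_1\},\dots,\{v_m\}$. It depends on $\eta$ only through the unit of time, so the error in Lemma 2 tends to 0 with $\eta$. It therefore suffices to prove the strict inequalities for the reduced process, in which we take $\eta=1$.

*Residents in the ear.* Suppose that $H$ and $v_1,\dots,v_{i-1}$ are mutant, where $1\le i\le m$. As long as $H$ stays mutant, fixation occurs once the ear edges with tails $v_{i-1},\dots,v_{m-1}$ have fired in this order. This takes expected time at most $\sum_{j\ge i-1}K^{-j}\le2K^{1-i}$. Meanwhile, residents convert $H$ at rate at most $K^mq$. So residents win with probability at most

$$2K^{m+1-i}q<\delta(2K)^{d(v_i)-D}\le\delta.\tag{9}$$

This proves item 1 for $v_i$. Item 1 persists for the old vertices, because a lone resident there must first take over $H$. By (9) with $i=1$, mutants that hold $H$ lose with probability less than $\delta$. This gives items 2 and 3 for the old vertices.

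*A mutant in the ear.* Start with a single mutant at $v_i$. Until $H$ is converted, $v_i$ is replaced at rate $K^{i-1}$. While it survives, the expected time for mutants to reach $v_m$ and convert $H$ is at most

$$\sum_{j=i}^{m-1}K^{-j}+\frac{K^{-m}}p\le\frac{2K^{-i}}p.$$

So $v_i$ is replaced first with probability at most $2/(Kp)\le8/(sK)$. After $H$ is converted, the mutants lose with probability less than $\delta$. This proves item 3 for $v_i$. ∎

**Theorem 4.** There is an absolute constant $C$ with the following property. Let $G$ be a strongly connected directed graph with self-loops and diameter at most $D\le n$, and let $s\in(0,1]$. Then $G$ has a weighting such that, for all $r\ge1+s$ and $Z\in\{\mathsf U,\mathsf T\}$,

$$1-\rho(G,r,Z)\le C\,\frac D{sn}\ln\frac{2n}{sD},\qquad\rho(G,1/r,Z)\le\frac1n.$$

*Proof.* By (F2), we may take $r=1+s$. Since $\ln r\ge s/2$ and $\ln n\le D+\ln(n/D)$, we have $h=O\big(s^{-1}D\ln\frac{2n}{sD}\big)$. If $h>n$, the first bound is trivial for large $C$, and the second follows from (F3).

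Otherwise, Lemma 9 applies. Every vertex outside the hub has fixation probability at least $1-9/(sK)\ge1-D/n$. Either initialization picks each vertex with probability at least $(1-1/n)/n$. Hence $1-\rho(G,r,Z)\le(h+2D+1)/n$. Item 1 of the lemma gives $\rho(G,1/r,Z)\le\delta\le1/n$. ∎

Taking $s=\sqrt{D/n}$ gives the following, in which the diameter condition is best possible by Corollary 1.

**Corollary 3.** Every family of strongly connected directed graphs with self-loops and diameter $o(n)$ can be weighted to be a strong uniform, temperature and convex amplifier.

**Remark 1** (*Edges with zero weight*). Fixation probabilities are jointly continuous in the weighting and in $r$. So in Theorems 3 and 4, the unused edges can be given positive weights that change these probabilities arbitrarily little, uniformly for $r\in[1/2,2]$. By (F2), both theorems then hold with all weights positive, after adjusting the constants.
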